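\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\thrd}{\cdots}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{case}{Case}

\begin{document}

\title{Unequal subdivisions in the Robber Locating game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Robber Locating game a cop tries to determine the position of an invisible moving robber by asking, once per round, for his distance from a vertex of her choice. Haslegrave, Johnson and Koch proved that she succeeds on a subdivision of a connected graph with $n\ge 23$ vertices if all the edges are replaced by paths of the same length $m\ge n/2$. For paths of differing lengths they needed every length to be at least $2n$. We show that for large graphs the equal-length hypothesis can be dropped at no cost: if $n\ge 799$, the cop wins on every subdivision whose paths all have length at least $n/2$. This bound is best possible. We also show that lengths of at least $\max\{n-1,30\}$ suffice for every $n$.
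\end{abstract}

\section{Introduction}

The study of searching a graph for a moving target goes back to Parsons \cite{Par76}, whose searchers must sweep a cave system without knowing where the target is. At the other extreme is the Cops and Robbers game of Quilliot \cite{Qui78} and of Nowakowski and Winkler \cite{NW83}, in which the target is always visible. Between these lie games in which the searcher receives partial information. One natural kind of information is the target's distance from a chosen vertex; for a stationary target this leads to the metric dimension of Slater \cite{Sla75} and of Harary and Melter \cite{HM76}.

The corresponding game with a moving target is the Robber Locating game. It is due to Seager \cite{Sea12}, and we use the rules of Carraher, Choi, Delcourt, Erickson and West \cite{CCDEW}. A robber starts at an unknown vertex of a finite connected simple graph. In every round he first moves along an edge or stays still, and a cop then \textit{probes} any one vertex and is told how far it is from him. She wins as soon as the answers so far determine his current position. The graph is \textit{locatable} if she has a strategy which wins in bounded time however he moves; in more recent terminology, it has localization number one.

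Long subdivisions favour the cop. Let $G$ have $n$ vertices, and let $G^{1/m}$ denote the subdivision in which every edge becomes a path of length $m$. Carraher et al.\ \cite{CCDEW} proved that $G^{1/m}$ is locatable for $m\ge n$. Haslegrave, Johnson and Koch \cite{HJKa} showed that, for $n\ge 11$, the graph $K_n^{1/m}$ is locatable if and only if $m\ge n/2$, and they went on to prove \cite{HJKb} that $m\ge n/2$ suffices for every $G$ with $n\ge 23$. They later bounded the required value of $m$ in terms of the number of simultaneous probes needed to win on $G$ itself \cite{HJKc}.

These results concern paths of equal length, and they do not carry over automatically to other subdivisions, because lengthening a single edge can destroy locatability \cite{HJKa,Sea14}. For $l:E(G)\to\mathbb Z^+$, let $G^{1/l}$ be the subdivision in which each edge $e$ becomes a path of length $l(e)$. To our knowledge the best general result is that $G^{1/l}$ is locatable if $l(e)\ge 2n$ for all $e$ \cite{HJKb}. (Bonato, Lehner, Marbach and Nir \cite{BLMN} also use unequal lengths, to find a locatable subdivision of any locally finite graph, but there the lengths are chosen to suit the cop.)

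In this paper we close the gap between $n/2$ and $2n$ for all large $n$. We prove that if $n\ge 799$ then $G^{1/l}$ is locatable whenever $l(e)\ge n/2$ for every edge $e$. By the result on complete graphs quoted above, $\lceil n/2\rceil$ is therefore exactly the least minimum length which guarantees locatability. We do not determine the threshold for smaller $n$, but in the last section we improve on $2n$ for every $n\ge 16$.

From \cite{HJKa,HJKb} we take the idea of probing inside the paths of a maximal matching so as to rule out two destinations at once, and that of probing off-centre to tell the two ends of a path apart. The strategies there rely on reducing each answer modulo $m$, which shows how far the robber is from the nearest vertex of $G$. With unequal lengths this information is not available, and our strategy is organised differently as a result.

\section{Subdivisions and probes inside threads}

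Throughout, $G$ is a connected graph with $n\ge 2$ vertices, $m\ge 30$ is an integer, and $l(e)\ge m$ for every $e\in E(G)$. Our main result is the following.

\begin{thm}\label{main}If $m\ge n/2$ and $m\ge 400$ then $G^{1/l}$ is locatable.
\end{thm}

As in \cite{HJKb}, we call the vertices of $G$ \textit{branch vertices}, and call the path replacing $uv$ the \textit{thread} $u\thrd v$. A vertex is \textit{inside} a thread if it lies on the thread and is not one of its ends. Neighbours of branch vertices always mean neighbours in $G$, while $d$ denotes distance in $G^{1/l}$. We write $r$ for the robber's current position, and statements about what the cop knows refer to the moment just after a probe. Each probe has finitely many possible answers, so by K\H onig's lemma a strategy which always wins eventually does so in bounded time.

The cop has a \textit{fix} of \textit{radius} $j$ at the branch vertex $u$, \textit{excluding} the thread $u\thrd u'$, if she knows that $d(u,r)=j$ and that the robber is not inside $u\thrd u'$. A fix of radius $0$ is a win. Our strategy has three ingredients.
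\begin{enumerate}
\item The cop obtains a fix of radius at most $m/10$.
\item Starting from a fix at $u$, she rules out the threads at $u$, mostly two at a time, in such a way that the robber cannot return to $u$ without being located.
\item He may escape through the far end of his thread, but after he has done this at most twice she has a fix of smaller radius.
\end{enumerate}

We begin with some facts about distances. A vertex at distance less than $m$ from a branch vertex $u$ lies on a thread at $u$, and for $\tau\le m$ the vertex $\tau$ steps along such a thread is at distance $\tau$ from $u$. A thread of length at most $2m$ is a shortest path, since any other path between its ends contains two threads. If $r$ is $\tau$ steps from $u$ along $u\thrd z$, and $w\ne u,z$ is a branch vertex, then
\begin{equation}\label{dist}
\begin{split}
d(w,r)&=\min\{d(w,u)+\tau,\ d(w,z)+l(uz)-\tau\}\\
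&\ge\min\{d(w,u)+\tau,\ 2m-\tau\}.
\end{split}
\end{equation}

Let $vv'$ be an edge, and let $c$ be an integer with $\abs c\le m$ and $c\equiv l(vv')\pmod 2$. To probe $v\thrd v'$ with \textit{bias} $c$ is to probe the vertex $(l(vv')-c)/2$ steps from $v$ along this thread. The \textit{reading} $R$ is the answer minus $(l(vv')-c)/2$. If the robber is not inside the thread then
\begin{equation}\label{outside}
R=\min\{d(v,r),\ d(v',r)+c\},
\end{equation}
and if he is inside it, $\sigma$ steps from $v$ and $\sigma'$ steps from $v'$, then
\begin{equation}\label{inside}
R\le\max\{-\sigma,\ c-\sigma'\}.
\end{equation}
Whenever we offer two values for a bias, the one of the correct parity is meant.

\begin{lem}\label{finish}If the cop knows that the robber is inside a particular thread, she can win with her next probe.
\end{lem}
\begin{proof}Distances between vertices of the thread agree with those in a shortest cycle containing it, or with those in the thread itself if there is no such cycle. Hence any two of its vertices are equidistant from at most two of its vertices. Moreover, at most two vertices of the thread are consistent with the last answer. This follows from the same description if the last probe was on the thread, and otherwise from the fact that the distance to the $\tau$th vertex has the form $\min\{\alpha+\tau,\beta-\tau\}$.

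After the robber moves there are therefore at most six possible positions, all on the thread. At most $2\binom 62=30$ vertices of the thread fail to distinguish all of these, and the thread has at least $31$ vertices.
\end{proof}

From now on we count such a position as a win.

\begin{lem}\label{test}Suppose the cop knows that $d(u,r)\le m-2$, and let $z$ be a neighbour of $u$. With one probe she can win or obtain a fix at $u$ excluding $u\thrd z$.
\end{lem}
\begin{proof}Probe $z\thrd u$ with bias $c\in\{1,2\}$; now $\tau=d(u,r)\le m-1$. If the robber is inside this thread then $R<c$ by \eqref{inside}. Otherwise $d(z,r)\ge\min\{m+\tau,2m-\tau\}\ge\tau+2$, and so $R=\tau+c$ by \eqref{outside}.
\end{proof}

We call this probe a \textit{test} of $z$. Note that a test locates the robber if he is at $u$, so he cannot change threads during a sequence of tests.

\section{Obtaining a fix}

In this section $M$ is a maximal matching of $G$, with $k=\abs M$, and $X$ is the independent set $V(G)\setminus V(M)$. A probe of a thread is \textit{central} if its bias is $0$ or $1$. If the robber is within distance $s$ of an end of the thread, a central probe has reading at most $s+1$, and if he is inside the thread it has reading at most $0$.

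\begin{lem}\label{getfix}Let $B$ be an integer with $1\le B<m/2-1$. If a central probe has reading at most $B$, then with two further probes the cop can win or obtain a fix of radius at most $B+2$.
\end{lem}
\begin{proof}Let $v\thrd v'$ be the thread probed. A negative reading shows that the robber is inside it. Otherwise, by \eqref{outside} and \eqref{inside}, he is within distance $B$ of $v$ or $v'$. At the next turn he is within distance $B+1<m/2$ of one of them, and probing $v$ shows which. Now apply Lemma~\ref{test}.
\end{proof}

Make a list of threads which contains, for each branch vertex $v$, a consecutive run consisting of all the threads at $v$. The cop's \textit{search probes} are central probes which go through this list cyclically.

\begin{lem}\label{search}Suppose that every $B$th probe is a search probe and that from some time onwards the robber does not visit $V(M)$. Then some search probe has reading at most $B/2+1$.
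\end{lem}
\begin{proof}Since $X$ is independent, from that time onwards there is a branch vertex $v$ such that the robber is always at $v$ or inside a thread at $v$. Consider a later run of search probes for $v$. If he visits $v$ between its first and last probes, inclusive, then one of these probes is within $B/2$ turns of the visit. If not, he stays inside one thread, and that thread is probed.
\end{proof}

To \textit{patrol} is to repeat a block of $k+1$ probes, consisting of a central probe of each thread of $M$, in a fixed order, and one search probe. A patrol eventually produces a reading of at most $(k+3)/2$. Indeed, any visit to $w\in V(M)$ after the first block is within $(k+1)/2$ turns of a probe of a thread at $w$, and if there is no such visit then Lemma~\ref{search} applies. This is enough to deal with graphs having a small maximal matching.

\begin{lem}\label{small}If $m\ge 3k+7$ then $G^{1/l}$ is locatable.
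\end{lem}
\begin{proof}The cop plays in phases. In each phase she patrols until the first reading of at most $k+4$. As $k+4<m/2-1$, Lemma~\ref{getfix} then gives a fix of radius at most $k+6$ at some vertex $u$. She tests the neighbours of $u$, starting with those in $V(M)$, and the phase ends when the robber is at distance $m-1$ from $u$. Since $(k+6)+2k\le m-1$, there is time for at least $2k$ tests. So if $u\in X$ she wins. If $u\in V(M)$ and she does not win, she tests all its neighbours in $V(M)$ and at least one in $X$. The phase then ends with the robber inside a thread $u\thrd x$ with $x\in X$, at distance at least $m-1$ from $V(M)$.

We claim that he cannot visit $V(M)$ in the next phase without being located. This is clear once the tests have begun. Suppose he is at $w\in V(M)$ earlier, at the $T$th turn of the phase. Then $T\ge m-1\ge k+4$, and the patrol lasted at least $T-2$ turns. But at one of the turns $T-k-3,\ldots,T-3$ it probed a thread at $w$, obtaining a reading of at most $k+4$, and so should have stopped.

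After the first phase, therefore, the robber stays on threads at a single vertex $x\in X$, and any test of a vertex of $X$ which does not win shows that this vertex is not $x$. The cop omits the tests of vertices already ruled out in this way. Each phase then rules out a new vertex, so she eventually wins.
\end{proof}

In general a patrol only gives a fix of radius about $m/4$. We can do better by returning more often to the threads which the robber has recently been near. Write $J=\lfloor m/10\rfloor$.

\begin{lem}\label{start}If $m\ge n/2$ and $m\ge 400$, the cop can win or obtain a fix of radius at most $J$.
\end{lem}
\begin{proof}Put $B=J-2\ge 38$. By Lemma~\ref{getfix} it suffices to obtain a reading of at most $B$ from a central probe. Call a probe of a thread of $M$ \textit{warm} if its reading is less than $m$. The cop makes central probes in blocks of length $B$. At the start of a block she selects the two distinct threads of $M$ which have most recently had warm probes, and probes them, using arbitrary threads of $M$ if there are not yet two. The third probe is a search probe. The other $B-3$ probes are \textit{regular}: they go through the threads of $M$ cyclically, continuing from block to block.

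Since $k\le m\le 10J+9\le 12(B-3)$, each thread of $M$ has a regular probe in any $m+36$ consecutive turns. By Lemma~\ref{search} we may assume that the robber is at some $w\in V(M)$ at a turn $T\ge m$. Let $P$ be the thread of $M$ at $w$. It is probed at some turn $T_1$ with $T-m+2\le T_1\le T+37$. If $T_1\ge T$ the reading is at most $38$, and we are done. Otherwise the reading is at most $m-1$, so the probe is warm.

Let $T_2$ be the first turn, not before $T_1$, at which the robber is at $w$. From $T_1$ until just before $T_2$ his distance from $w$ is between $1$ and $m-2$, so he stays inside one thread $w\thrd z$. During this period only threads of $M$ containing $w$ or $z$ can have warm probes, and there are at most two of these. Thus the block containing $T_2$ either contains $T_1$ or has $P$ as one of its selected threads. In both cases $P$ is probed within $B-1$ turns of $T_2$, giving a reading of at most $B$.
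\end{proof}

\section{Eliminating destinations}

Throughout this section the robber starts inside a thread $u\thrd y$, where the cop knows $u$. We call $y$ his \textit{destination}, and a vertex is \textit{eliminated} once she knows that it is not $y$. None of the procedures below allows him to visit $u$ without being located.

We say that he has \textit{reach} $t$ if she knows that he is either inside $u\thrd y$ and at most $t$ steps from $u$, or within distance $t-l(uy)$ of $y$. Reach $t$ at one probe implies reach $t+1$ at the next. If he has reach $t$ when she identifies $y$ and obtains a fix there, then either the fix has radius at most $t-l(uy)$, or he is inside $u\thrd y$ and she wins.

If the cop knows $d(u,r)$, and $d(u,r)\le t\le m-1$, she can \textit{wait for distance $t$}: she tests uneliminated neighbours of $u$ until $d(u,r)=t$. Each test wins or eliminates a vertex, so she either wins or achieves this.

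\subsection{One destination at a time}

We first extend Lemma~\ref{test} to a robber who may already have passed through $y$. Say that he is \textit{$D$-tracked} if the cop knows that $d(u,r)\le m-2$ or knows that $d(u,r)\ge D$.

\begin{lem}\label{singles}Let $h\ge 0$ and $\max\{4,h+1\}\le D\le m-h-2$. Suppose that the robber is $D$-tracked and has reach $t$, and that $y$ is known to be one of the neighbours $z_1,\ldots,z_s$ of $u$. Suppose also that each $i$ satisfies one of the following:
\begin{enumerate}[(a)]
\item $t+i\le l(uz_i)+h$;
\item $t+i\le m+D-1$, and $z_i$ has no neighbour $z_{i'}$ with $i'<i$ and $t+i'>m+h$.
\end{enumerate}
Then the cop can win or obtain a fix at some $z_i$, excluding $z_i\thrd u$, of radius at most $t+i-l(uz_i)$.
\end{lem}
\begin{proof}She spends one probe on each $z_i$ in turn, keeping the robber $D$-tracked. At the $i$th probe he has reach $t+i$ and $y\in\{z_i,\ldots,z_s\}$. Applying (a) or (b) to $y$ shows that he is inside $u\thrd y$ or within distance $D-1$ of $y$. If she knew beforehand that $d(u,r)\le m-2$, he must therefore be inside $u\thrd y$ or have just stepped to $u$. In this case she tests $z_i$, which either wins, or eliminates $z_i$ and reveals $d(u,r)$.

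Otherwise $d(u,r)\ge D-1\ge 3$ at this probe, and she probes $z_i\thrd u$ with bias $c\in\{1,2\}$. Suppose $y=z_i$. If he is inside the thread then $R<0$ by \eqref{inside}, and if not then $R=d(z_i,r)\le D-1$ by \eqref{outside}.

Suppose $y\ne z_i$. By (a) or (b), he is inside $u\thrd y$, or he is within distance $h$ of $y$, or $y$ is not a neighbour of $z_i$. In each case $d(z_i,r)\ge m-h\ge D+2$, so $R\ge D$. If $R\ge D+c$ then $d(u,r)\ge D$, and otherwise $d(u,r)=R-c<D$.

So the reading shows whether $y=z_i$. If so she wins or has the required fix, and if not he remains $D$-tracked.
\end{proof}

\subsection{Two destinations at a time}

For $1\le g\le m$, a \textit{$g$-pair} is an edge $ww'$ of $G$ whose ends are neighbours of $u$ with $l(uw),l(uw')\le 2m-g$. Let $0\le\delta\le g$, where $\delta$ has the parity of $l(uw)+l(uw')+l(ww')$. To probe the pair with \textit{shift} $\delta$ is to probe $w\thrd w'$ with bias $c=l(uw)-l(uw')+\delta$; this is allowed since
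\begin{equation}\label{bias}
\abs c\le m-g+\delta\le m.
\end{equation}
Write $\rho=R-l(uw)$. Unless the robber is inside $w\thrd w'$, we have
\begin{equation}\label{twoterms}
\rho=\min\{d(w,r)-l(uw),\ d(w',r)-l(uw')+\delta\}.
\end{equation}
Suppose he is $\tau$ steps along $u\thrd y$, where $0\le\tau<m$. The thread $u\thrd w$ is a shortest path, so $d(w,r)-l(uw)$ equals $-\tau$ if $y=w$, and by \eqref{dist} it lies between $\min\{\tau,g-\tau\}$ and $\tau$ otherwise. The same holds for $w'$, and hence
\begin{equation}\label{rho}
\begin{aligned}
&\rho=-\tau&&\text{if }y=w,\\
&\rho=\min\{\tau,\delta-\tau\}&&\text{if }y=w',\\
&\min\{\tau,g-\tau\}\le\rho\le\tau&&\text{otherwise.}
\end{aligned}
\end{equation}
If the cop learns that $y\in\{w,w'\}$ while she knows that $d(u,r)\le m-2$, she wins by testing $w$.

We use these probes in three ways, according to how much is known about $d(u,r)$. The first requires little more than an upper bound.

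\begin{lem}\label{wide}Let $ww'$ be a $g$-pair and let $2\le t\le g-2$. Suppose that the robber has reach $t-1$ and that the cop knows whether $d(u,r)=1$. Then she can win, or eliminate $w$ and $w'$ so that he has reach $t$ and she again knows whether $d(u,r)=1$.
\end{lem}
\begin{proof}If $d(u,r)\ge 2$, probe the pair with shift $0$ or $1$; now $1\le\tau\le t$. By \eqref{rho}, if $y\in\{w,w'\}$ then $\rho\le 0$, and otherwise $\min\{\tau,2\}\le\rho\le\tau$. So she wins if $\rho\le 0$. If $\rho>0$ she eliminates both vertices, and $\tau=1$ exactly when $\rho=1$.

If $d(u,r)=1$, use shift $0$ or $3$ instead. Now $\tau\le 2$, and since $g\ge 4$ we have $\rho=\tau$ unless $y\in\{w,w'\}$. With either shift, $\rho=0$ only if the robber is at $u$, and $\rho<0$ only if $y\in\{w,w'\}$, so she wins in these cases. A positive value eliminates both vertices and equals $\tau$, except when $\delta=3$ and $\rho=1$. In that case $w$ is eliminated, and either $y=w'$ or $\tau=1$. She tests $w'$, and if this does not win then the robber is at a known distance of at most $2\le t$ from $u$.
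\end{proof}

The second works for much longer threads, but has to be combined with a test.

\begin{lem}\label{long}Let $ww'$ be a $2$-pair and let $z$ be a neighbour of $u$. Suppose the cop knows that $d(u,r)=t$, where $2\le t\le m-3$. Then she can win, or eliminate $w$, $w'$ and $z$ so that the robber ends at a known distance of at most $t+2$ from $u$.
\end{lem}
\begin{proof}Probe the pair with shift $0$ or $1$; now $1\le\tau\le t+1$. If $y\notin\{w,w'\}$ then $\rho\ge 1-t$ by \eqref{rho}, so she wins if $\rho\le -t$. Otherwise $y=w$ implies $\tau\le t-1$, and $y=w'$ implies $\tau\le t$. She tests $z$, learning the new distance $t'\le t+2$. If $t'=t+2$ then $w$ and $w'$ are both eliminated. If $t'=t+1$ then $w$ is eliminated and she tests $w'$. If $t'\le t$ she tests both.
\end{proof}

The third applies for a short time after $d(u,r)$ has been measured, and remains valid if the robber passes through $y$.

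\begin{lem}\label{narrow}Let $q\ge 1$, and suppose the cop knows that $d(u,r)=t$, where $2q+2\le t\le m-1$. Given $s\le q$ edges, each a $(4q+3)$-pair, she can probe them once each, in any prescribed order and with shifts $2q+1$ or $2q+2$, so as to win, obtain a fix of radius at most $t+s-m$, or eliminate all their ends.
\end{lem}
\begin{proof}Put $g=4q+3$ and let $r_0$ be the robber's initial position. He stays within distance $q$ of $r_0$, so visits no branch vertex other than $y$. Consider the probe of a pair $ww'$. Since $2t>g$, by \eqref{rho} the value of $\rho$ for a robber at $r_0$ would be $-t$ if $y=w$, would be $\delta-t$ if $y=w'$, and would be at least $g-t$ otherwise. These differ from each other by more than $2q$, and the actual value is within $q$ of the value at $r_0$. So she learns which of the three cases holds, and in the last she goes on to the next pair.

Suppose $y\in\{w,w'\}$, and let the probed vertex be $f$ steps from $y$ along $w\thrd w'$. By \eqref{bias}, $\abs c\le m-2q-1$, so $f>q$. If the robber is inside $w\thrd w'$, he is at most $q$ steps from $y$ and the distance returned is less than $f$. Suppose he is not. At $r_0$ the term of \eqref{twoterms} corresponding to $y$ is $-t$ or $\delta-t$, and the other term is at least $g-t$. The former is smaller by more than $2q$, so it is still the smaller at $r$, and the distance returned is $f+d(y,r)$. Hence she wins or has a fix at $y$ excluding $w\thrd w'$. As he has reach $t+s$, the result follows.
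\end{proof}

\section{Reducing the radius}

We now schedule these procedures. The threads from $u$ to the two ends of a matching edge may have very different lengths, and if one is too long we cannot treat them together. On the other hand, the robber needs more time to cross a long thread, so it can be left until later. The next lemma balances these two effects.

\begin{lem}\label{race}Let $m\ge 400$ and $0\le h<J$. Let $M$ be a matching in $G-u$ of size $k\ge 3h+5$, and let $X$ be an independent set of $G-u$ disjoint from $V(M)$. Let $j>h$ and $L\ge m$ be integers with
\begin{equation}\label{budget}
j+k+\abs X\le L+h\qquad\text{and}\qquad j+k\le 2m-L+h.
\end{equation}
Suppose the cop knows that $d(u,r)=j$ and that the robber's destination is in $V(M)\cup X$. Then she can win, or obtain a fix of radius at most $h$, or obtain a fix at some $x\in X$, excluding $x\thrd u$, of radius at most $L+h-m$.
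\end{lem}
\begin{proof}Note that $9h+20<m$. Put $D=m-2h-5$. The second inequality in \eqref{budget} gives $j\le D$ and $L+h\le m+D-1$.

Set $l(uv)=\infty$ if $v$ is not a neighbour of $u$, and define the \textit{weight} of $ww'\in M$ to be $\max\{l(uw),l(uw')\}$. Let $a\ge 0$ be the largest integer such that at least $a$ edges of $M$ have weight at least $L+a$. Choose $a$ edges of greatest weight and call them \textit{split}. By maximality of $a$, the other $b=k-a$ edges have weight at most $L+a$. So they are $g$-pairs, where $g=2m-L-a\le m$, and we refer to them simply as the pairs. By \eqref{budget},
\begin{equation}\label{gap}
j+b\le g+h,\qquad\text{and so}\qquad b\le g-1.
\end{equation}

Form a list in three parts: first the end of each split edge with the smaller value of $l(u\,\cdot)$, breaking ties arbitrarily, then the vertices of $X$, and then the other end of each split edge. Delete the entries which are not neighbours of $u$. An instruction to test the next entry means, if the list is exhausted, to test any neighbour of $u$. In the first three cases below, unless she wins or obtains a fix of radius at most $h$ on the way, the cop reaches the following position for some $s\ge 0$.
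\begin{itemize}
\item[$(*)$] The ends of all the pairs are eliminated, as are the first $s$ entries of the list, and the robber is $D$-tracked and has reach $j+b+s$.
\end{itemize}

From $(*)$ she finishes by applying Lemma~\ref{singles} to the remaining entries. To check its hypotheses, note that the $i$th entry of the whole list is dealt with at reach $j+b+i$. For the first part this is at most $j+k\le m+h$, so (a) holds. For the second part it is at most $j+k+\abs X\le L+h$, and any earlier entry dealt with at reach greater than $m+h$ is also in $X$, so (b) holds. For the third part it is at most $L+a+h$, and these threads have length at least $L+a$, so (a) holds. The resulting fix has radius at most $h$ in the first and third parts and at most $L+h-m$ in the second, as required.

By \eqref{gap} we have $j+b\le m+h$, so the following cases cover all possibilities.

\begin{case}$b=0$.\end{case}
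Here $(*)$ already holds with $s=0$.

\begin{case}$b\ge 1$ and $g\le 4h+10$.\end{case}
By \eqref{gap}, $g\ge 2$ and $j+2b+1\le 2g+h\le 9h+20\le m-1$. The cop tests the first entry. Then, for $i=1,\ldots,b$, she waits for distance $j+2i-1$ and applies Lemma~\ref{long} to the $i$th pair and the next entry. The robber ends at a known distance of at most $j+2b+1$, so $(*)$ holds with $s=b+1$.

\begin{case}$b\ge 1$, $g\ge 4h+11$ and $j+b<m+h$.\end{case}
Put $q=h+2$, so that $g\ge 4q+3$. If $j\ge g-1$ then $b<q$ by \eqref{gap}; she applies Lemma~\ref{narrow} to all the pairs, and we take $s=0$.

Otherwise we take $s=1$. She applies Lemma~\ref{wide} to one pair after another, until no pairs are left or the reach has risen to $g-2$. She then tests the first entry, which reveals $d(u,r)$. If any pairs are left, there are $b-(g-2-j)\le q$ of them. In that event she waits for distance $g-1$ and applies Lemma~\ref{narrow} to them.

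Either way the final reach is $j+b+s\le m+h$, so any fix given by Lemma~\ref{narrow} has radius at most $h$. At the end she knew $d(u,r)$ exactly at most $q$ turns ago. Since $m-1-2q=D$, the robber is $D$-tracked, and $(*)$ holds.

\begin{case}$j+b=m+h$.\end{case}
Now \eqref{gap} forces $g=m$, so $L=m$, $a=0$ and $b=k$, and then \eqref{budget} forces $X=\varnothing$. Every thread from $u$ to $V(M)$ has length exactly $m$. There is no turn to spare for measuring $d(u,r)$, and we save one in one of two ways.

Suppose first that $d(w,z)\ge 2m-2h-3$ whenever $w$ and $z$ lie in different edges of $M$. The cop applies Lemma~\ref{wide} until the reach is $m-h-2$. When she probes a pair $ww'$ not containing $y$, we have $\tau\le m-h-2$, so \eqref{dist} gives $d(w,r)=d(w',r)=m+\tau$ and hence $\rho=\tau$. Thus she knows $d(u,r)$ after every application. She waits for distance $m-h-2$ and applies Lemma~\ref{narrow} to the remaining $2h+2$ pairs, with $q=2h+2$. This is allowed since $4q+3\le m$ and $2q+2\le m-h-2$. One of these pairs contains $y$, so she wins or obtains a fix of radius at most $h$.

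Otherwise there are distinct edges $ww',zz'\in M$ with $\lambda=d(w,z)\le 2m-2h-4$, and by interchanging $w$ and $w'$ if necessary we may assume $d(w',z)\ge\lambda$. Since $\lambda<2m$, there is a thread $w\thrd z$ of length $\lambda$. The cop sets $zz'$ aside and orders the other pairs with $ww'$ last. She applies Lemma~\ref{wide} until the reach is $m-2$, which leaves $h+1$ of them. She tests $z'$, waits for distance $m-1$, and applies Lemma~\ref{narrow} to these $h+1$ pairs with $q=h+2$. She wins, obtains a fix of radius at most $h$, or learns that $y=z$.

In the last event she looks again at the reading $R$ of her final probe, which was of $w\thrd w'$ with bias $c\ge 2h+5$. At that time $\sigma=d(z,r)\le h+2$. If the robber is inside $w\thrd z$ then $R\le\lambda-\sigma<\lambda$. If not, then $d(w,r)=\lambda+\sigma$ by \eqref{dist}, since $\lambda+\sigma\le 2m-\sigma$, while
\[
d(w',r)+c\ge\lambda-\sigma+c>\lambda+\sigma.
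\]
Hence $R=\lambda+\sigma$. So she has won or has a fix at $z$ excluding $z\thrd w$. As the robber has reach $m+h$, she wins unless this fix has radius at most $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $3(3J+2)+7\le m$, by Lemma~\ref{small} we may assume that every maximal matching of $G$ has at least $3J+3$ edges. By Lemma~\ref{start} the cop can win or obtain a fix of radius at most $J$. It is therefore enough to show that, for $0\le h<J$, from a fix of radius $h+1$ she can win or obtain a fix of radius at most $h$.

Let the fix be at $u$, excluding $u\thrd u'$. Choose a maximal matching $M$ of $G-\{u,u'\}$, let $k=\abs M$, and let $X$ be the set of vertices of $G-\{u,u'\}$ which it leaves unmatched. Then $X$ is independent and $2k+\abs X=n-2\le 2m-2$. Also $M\cup\{uu'\}$ is a maximal matching of $G$, so $k\ge 3J+2\ge 3h+5$. Put $j=h+1$ and $L=2m-1-k\ge m$. Then
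\[
j+k+\abs X\le h+2m-1-k=L+h\qquad\text{and}\qquad j+k=2m-L+h,
\]
so Lemma~\ref{race} applies. We are done unless it produces a fix at some $x\in X$, excluding $x\thrd u$, whose radius $j'$ satisfies $h<j'\le m+h-1-k$.

In that case regard the robber as leaving $x$. His new destination is in $V(M)\cup\{u'\}$, and $j'+k+1\le m+h$. So Lemma~\ref{race} applies again, with $x$, $j'$, $\{u'\}$ and $m$ in place of $u$, $j$, $X$ and $L$. This time each of its outcomes is a win or a fix of radius at most $h$.
\end{proof}

\section{Smaller graphs}

Theorem~\ref{main} applies to every graph, but for small $n$ the condition $m\ge 400$ is wasteful. If the threads are long enough for destinations to be eliminated one at a time, it is not needed.

\begin{thm}If $m\ge n-1$ and $m\ge 30$ then $G^{1/l}$ is locatable.
\end{thm}
\begin{proof}A maximal matching has at most $(m+1)/2$ edges, so a patrol produces a reading of at most $(m+7)/4$. By Lemma~\ref{getfix} the cop wins or obtains a fix of radius at most $(m+15)/4$.

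Suppose she has a fix of radius $h+1$, where $0\le h\le (m+11)/4$. Then $D=m-h-2$ is at least $\max\{4,h+1\}$, and the robber is $D$-tracked with reach $h+1$. There are at most $n-2\le m-1$ possible destinations, so in any order they all satisfy condition (a) of Lemma~\ref{singles}. She therefore wins or obtains a fix of radius at most $h$, and by repeating this she locates him.
\end{proof}

We have not optimised the constant $400$. Some lower bound on $n$ is necessary for lengths of $n/2$ to suffice, as $K_{10}^{1/5}$ is not locatable \cite{HJKa}. We do not know whether $n\ge 23$, which is enough for equal lengths \cite{HJKb}, is also enough for arbitrary ones.

\end{document}
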